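\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Cons}[Thm]{Construction}
\newtheorem{Prob}{Problem}

\newcommand{\cat}{\mathsf}
\newcommand{\sSet}{\cat{sSet}}
\newcommand{\sCat}{\cat{Cat}_{\cat{sSet}}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\hC}{\widehat{\mathfrak{C}}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}

\title{Quivers and models for the path category}
\author{Claude}
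\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Minichiello, Rivera, and Zeinalian proved that the Szczarba map from the localized rigidification of a simplicial set to its Kan loop groupoid is a weak equivalence. They also proved that both constructions, as well as the rigidification with only its edges inverted, are models for the Moore path category. We obtain all of these statements from one short argument. In each simplicial degree, the three models arise from the free category on a quiver by inverting edges, and the formation of this quiver commutes with colimits of simplicial sets. This reduces the theorem to the contractibility of products of simplices. The proof uses no quasi-categories, no model structure on simplicial categories or groupoids, and no prior knowledge of the homotopy type of the Kan loop group.
\end{abstract}

\maketitle
\tableofcontents

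\section{Introduction}

The points of a topological space $Y$ are the objects of a topological category $\mathcal{P}(Y)$ whose morphisms are the Moore paths $[0,r]\to Y$, $r\geq 0$, composed by concatenation. For a simplicial set $X$, the singular complexes of the mapping spaces of $\mathcal{P}(|X|)$ form a simplicial category $\bP(X)$. The resulting functor
\[
\bP:\sSet\to\sCat
\]
is the \textit{path category} functor. By a weak equivalence of simplicial categories, or of simplicial groupoids, we mean a map that is a weak homotopy equivalence on each mapping space and is essentially surjective on homotopy categories. The homotopy category of $\bP(X)$ is the fundamental groupoid of $|X|$, and its nonempty mapping spaces are equivalent to loop spaces of $|X|$. Hence $\bP(f)$ is a weak equivalence whenever $f$ is a weak homotopy equivalence.

This article concerns combinatorial models for $\bP$. For a quiver (reflexive directed graph) $Q$, let $F(Q)$ be the free category on $Q$ and $j(Q)$ the corresponding $1$-skeletal simplicial set. For a category $C$, let $L(C)$ be the groupoid obtained by inverting all morphisms, and let $\tau(C)$ be $C$ with discrete mapping spaces. Applying $L$ in each degree to a simplicial category $A$ gives a simplicial groupoid $\cL(A)$. We omit the inclusion of groupoids into categories from the notation. Minichiello, Rivera, and Zeinalian \cite{MRZ} pose the following.

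\begin{Prob}\label{problem}
Find a functor $\bF:\sSet\to\sCat$ that satisfies $\bF\circ j\cong\tau\circ L\circ F$ and is joined to $\bP$ by a zigzag of natural weak equivalences.
\end{Prob}

Their solutions come from two functors $G,\fC:\sSet\to\sCat$, recalled in section \ref{sec:sz}. The first is left adjoint to the functor $\overline{W}$, and its localization $G^{Kan}=\cL\circ G$ is the \textit{Kan loop groupoid} of \cite{DK84}. We write $\bG$ for $G^{Kan}$ regarded as a functor to $\sCat$. The second is the \textit{rigidification functor}, whose right adjoint is the homotopy coherent nerve $\mathfrak{N}$. It has two relevant localizations:
\begin{enumerate}
\item $\hC(X)$, the pushout of $\fC(X)\leftarrow\fC(X^1)\to\cL\fC(X^1)$, where $X^1$ is the $1$-skeleton;
\item $\bC(X)=\cL\fC(X)$.
\end{enumerate}
There is a canonical map $\mu_X:\hC(X)\to\bC(X)$. Our purpose is to give a simpler proof of the main theorem of \cite{MRZ}, on which the chain-level results of that paper are built. We include the accompanying statement about $\mu$.

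\begin{Thm}[{\cite[Theorem 1.1]{MRZ}}]\label{main}
There is a natural transformation $Sz:\fC\Rightarrow G$ such that, for every simplicial set $X$, both maps
\[
\hC(X)\xrightarrow{\ \mu_X\ }\cL\fC(X)\xrightarrow{\ \cL Sz_X\ }G^{Kan}(X)
\]
are weak equivalences. Each of $\hC$, $\bC$, and $\bG$ solves Problem \ref{problem}.
\end{Thm}

The map $Sz$ goes back to Hinich \cite{Hin}. In \cite{MRZ}, the induced map $\overline{W}\to\mathfrak{N}$ is analyzed on homotopy groups by means of necklaces. The conclusion is transferred to $\cL Sz$ using the Quillen equivalence of Dwyer and Kan and a Bousfield localization of the Quillen equivalence of Joyal and Lurie. The statement about $\mu$ is drawn from \cite[9.5, 9.6]{DK80}. The comparison with $\bP$ is a further argument, which uses the equivalence of $\overline{W}$ with the diagonal nerve and May's equivalence $B\Omega Y\simeq Y$.

The simplest earlier treatment of $\cL Sz$ that we know is that of Arakawa \cite{Ara}, who follows an idea of Pavlov. It replaces the calculation of homotopy groups by a short induction over skeleta. The induction requires both functors to be left Quillen for the Dwyer--Kan model structure. For $G^{Kan}$ this is quoted, and for $\cL\fC$ it is deduced from the Quillen adjunction between the Joyal and Bergner model structures together with Joyal's lifting theorem. That paper does not treat $\hC$ or $\bP$.

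Here every weak equivalence in Theorem \ref{main} comes from one criterion. Call a map from a quiver $Q$ to (the underlying quiver of) a category $C$ a \textbf{basis} if it induces an isomorphism $F(Q)[W^{-1}]\cong C$ for some set $W$ of edges of $Q$. For a simplicial category $A$, write $A_k$ for the category of $k$-morphisms and $BA$ for the diagonal of the degreewise nerve.

\begin{Thm}\label{criterion}
Let $\bF:\sSet\to\sCat$ be a functor such that $\bF(X)$ has object set $X_0$, naturally in $X$. Suppose that:
\begin{enumerate}
\item for each $k\geq0$ there are a colimit-preserving functor $Q_k:\sSet\to\cat{Quiv}$ and a natural map $Q_k(X)\to\bF(X)_k$ that is a basis for every $X$;
\item $B\bF(\Delta^n)$ is contractible for every $n$;
\item $\bF(X)_0$ is a groupoid for every $X$.
\end{enumerate}
Then $\bF$ is joined to $\bP$ by a zigzag of four natural weak equivalences. Moreover, any natural transformation between two such functors is a weak equivalence at every $X$.
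\end{Thm}

The idea is that the nerve of a category has the homotopy type of any basis. By (1), the space $B\bF(X)$ can therefore be glued together from the spaces $B\bF(\Delta^n)$, and by (2) it is equivalent to $X$. By (3), $\bF(X)$ is equivalent to the path category of $B\bF(X)$.

None of the results on which the earlier proofs were just said to rely is used. Beyond elementary homotopy theory we need only three standard facts about simplicial sets, stated in the appendix. In particular, Kan's theorem that his loop group models the loop space is a consequence of the argument and not an input.

The individual techniques are classical. Dwyer and Kan \cite{DK80} study free simplicial categories and their localizations by comparing nerves, degree by degree, with graphs of generators. Waldhausen \cite{Wal} describes the Kan loop group in terms of graphs. The degreewise freeness of $\fC(X)$ is well known; see \cite{Rie}. Multiplicative comparisons with Moore loops appear in \cite{Fie} and \cite{Ber}. The reduction to simplices is shared with \cite{Ara}. Our contribution is to carry out this reduction on the nerves of the ordinary categories $\bF(X)_k$, and to combine it with a zigzag that is natural in $\bF$, so that all the comparisons are made at once.

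\subsection{Organization of the paper}
Section \ref{sec:quivers} compares a basis with the nerve. Section \ref{sec:sz} exhibits bases for the three models and defines $Sz$. Section \ref{sec:models} proves the two theorems. The appendix records the facts about simplicial sets that we quote.

\section{Quivers, nerves, and localization}\label{sec:quivers}

\subsection{Simplicial categories and their nerves}
Quivers are presheaves on the full subcategory $\{[0],[1]\}$ of the simplex category, so their colimits are computed on vertices and edges separately. Their degenerate edges are called \textbf{units}. The functors $j$, $F$, and $L:\cat{Cat}\to\cat{Gpd}$ are left adjoints. A simplicial category $A$ is a simplicial object $[k]\mapsto A_k$ in $\cat{Cat}$ with constant object set, and colimits of simplicial categories are computed degreewise. We call a simplicial set contractible if its realization is.

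\begin{Def}
The \textbf{classifying space} $BA$ of a simplicial category $A$ is the diagonal of the bisimplicial set $N(A_k)_m$, where $N$ is the ordinary nerve. For fixed $m$, this bisimplicial set is
\begin{equation}\label{column}
\coprod_{x_0,\dots,x_m}A(x_0,x_1)\times\dots\times A(x_{m-1},x_m).
\end{equation}
\end{Def}

\subsection{Localizations of free categories}
The next statement is essentially due to Dwyer and Kan \cite{DK80}. We prove it with the bisimplicial set that Quillen used for his Theorem A \cite{Qui}.

\begin{Prop}\label{tree}
If $Q\to C$ is a basis, then $j(Q)\to NC$ is a weak homotopy equivalence.
\end{Prop}

\begin{proof}
For a simplicial set $Y$ over $NC$ and an object $c$ of $C$, put $Y_c=Y\times_{NC}N(c\downarrow C)$. If $Y=NC$, then $Y_c$ is the nerve of a category with an initial object, so it is contractible.

If $Y=j(Q)$, then $Y_c$ is a graph. Its vertices are the morphisms $f$ with source $c$, and it has one edge from $f$ to $ef$ for each non-unit edge $e$ of $Q$ composable with $f$. Every morphism of $C=F(Q)[W^{-1}]$ is a reduced word in the non-unit edges and the inverses of those in $W$. This word is unique, since it is unique in the free groupoid $LF(Q)$. Of the two endpoints $f$ and $ef$, one is obtained from the other by deleting the leftmost letter, and each nonempty reduced word is the longer endpoint of exactly one edge. Hence $Y_c$ is a tree, and is again contractible.

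Now let $S(Y)$ be the diagonal of $[m]\mapsto\coprod_{c_0\to\dots\to c_m}Y_{c_m}$. It has natural projections
\[
Y\longleftarrow S(Y)\longrightarrow NC,
\]
the second of which records $c_0\to\dots\to c_m$. Before taking diagonals, the fiber of the first over a simplex $y\in Y_n$ is the contractible nerve $N(C\downarrow y_0)$, where $y_0$ is the image in $C$ of the initial vertex of $y$. The fibers of the second are the $Y_{c_m}$. By Theorem \ref{diag}, both projections are weak homotopy equivalences when $Y=j(Q)$ or $Y=NC$. The second projection shows that $S(j(Q))\to S(NC)$ is a weak homotopy equivalence, and the first then gives the result.
\end{proof}

\section{Bases and the Szczarba map}\label{sec:sz}

This section is purely combinatorial. We recall the functors $G$ and $\fC$, verify conditions (1) and (3) of Theorem \ref{criterion} for their localizations, and define $Sz$. Both $G(\Delta^n)$ and $\fC(\Delta^n)$ have objects $0,\dots,n$ and no morphisms $p\to q$ when $p>q$. Both functors are extended to all simplicial sets by taking the colimit over the simplices $\Delta^n\to X$, so both preserve colimits.

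\subsection{A basis for the Kan loop groupoid}
Write $[i,n]$ for the ordered set $\{i<\dots<n\}$.

\begin{Def}
For $p\leq q$ let
\[
G(\Delta^n)(p,q)=N\Big(\prod_{p<i\leq q}[i,n]\Big),
\]
with composition given by concatenation of tuples. An order-preserving map $\theta:[n]\to[m]$ sends a tuple $v:p\to q$ to the tuple $\theta_*v:\theta(p)\to\theta(q)$ with entries
\begin{equation}\label{cosimplicial}
(\theta_*v)_l=\theta(v_i),\qquad\text{where } i=\min\{u:\theta(u)\geq l\}.
\end{equation}
\end{Def}

\begin{Rem}
This is the definition of \cite{Hin} and \cite{MRZ}, written in coordinates. Their generator $g_i$ is the top simplex $(i,\dots,n)$ of $G(\Delta^n)(i-1,i)$. By \eqref{cosimplicial}, the coface $d^h$ sends $g_i$ to $g_{i+1}$, $g_{i+1}\circ d_0g_i$, or $d_{h-i}g_i$ according as $h<i$, $h=i$, or $h>i$. The codegeneracy $s^h$ sends $g_i$ to $g_{i-1}$, an identity, or $s_{h-i}g_i$ according as $h<i-1$, $h=i-1$, or $h\geq i$.
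\end{Rem}

Let $Q^G_k(X)$ be the quiver with vertex set $X_0$ in which each $y\in X_{k+1}$ is an edge from vertex $0$ of $y$ to vertex $1$ of $y$, and each edge $s_0z$ is identified with the unit at its source. Its edge set is the pushout $X_{k+1}\sqcup_{X_k}X_0$, so $Q^G_k$ preserves colimits. For $y:\Delta^{k+1}\to X$ put $\overline{y}=G(y)(g_1)\in G(X)_k$. Since $\overline{s_0z}$ is an identity, $y\mapsto\overline y$ is a natural map of quivers.

\begin{Prop}\label{Gbasis}
Each category $G(\Delta^n)_k$ is free on a quiver. For every $X$, the map $y\mapsto\overline{y}$ induces an isomorphism $LF(Q_k^G(X))\cong\bG(X)_k$.
\end{Prop}

\begin{proof}
By definition, $G(\Delta^n)_k$ is freely generated by the $k$-simplices of the nerves $N[i,n]$. Thus it has one generator $e^a_i:i-1\to i$ for each sequence $a=(a_0\leq\dots\leq a_k)$ in $[n]$ and each $1\leq i\leq a_0$.

In the second statement both sides preserve colimits as functors to groupoids, so we may take $X=\Delta^n$. The non-unit edges of $Q_k^G(\Delta^n)$ are the sequences $(p,a)$ with $0\leq p<a_0$, while $(a_0,a)$ is a unit. By \eqref{cosimplicial},
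\begin{equation}\label{change}
\overline{(p,a)}=e^a_{a_0}\cdots e^a_{p+1},\qquad\text{and so}\qquad e^a_i=\overline{(i,a)}^{\,-1}\;\overline{(i-1,a)}.
\end{equation}
These two substitutions are mutually inverse maps of free groupoids.
\end{proof}

\begin{Rem}
Formula \eqref{change} also gives $\overline{d_0y}\circ d_0\overline{y}=\overline{d_1y}$, $d_i\overline{y}=\overline{d_{i+1}y}$ for $i>0$, and $s_i\overline{y}=\overline{s_{i+1}y}$. So $\cL G(X)$ agrees with the loop groupoid as it is usually defined by generators.
\end{Rem}

\subsection{A basis for the rigidification}

\begin{Def}
For $p\leq q$ let $\fC(\Delta^n)(p,q)$ be the nerve of the poset of subsets $U\subseteq[n]$ with minimum $p$ and maximum $q$, ordered by reverse inclusion. Composition is union, and $\theta:[n]\to[m]$ acts by $U\mapsto\theta(U)$.
\end{Def}

A $k$-morphism $p\to q$ is thus a chain $U_0\supseteq\dots\supseteq U_k$ of such subsets. Let $Q^{\fC}_k(\Delta^n)$ be the subquiver of $\fC(\Delta^n)_k$ formed by the chains with $U_k=\{p,q\}$, the case $p=q$ giving the units. Every $\theta$ preserves these subquivers. We therefore obtain a colimit-preserving functor
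\[
Q^{\fC}_k(X)=\colim_{\Delta^n\to X}Q^{\fC}_k(\Delta^n).
\]

\begin{Prop}\label{Cbasis}
There is a natural isomorphism $F(Q^{\fC}_k(X))\cong\fC(X)_k$, and $Q^{\fC}_k(X)$ is a basis of both $\hC(X)_k$ and $\bC(X)_k$. The category $\hC(X)_0$ is a groupoid.
\end{Prop}

\begin{proof}
A chain $U_0\supseteq\dots\supseteq U_k$ is in exactly one way a composite of non-unit edges of $Q^{\fC}_k(\Delta^n)$: all of its sets must be cut at the elements of $U_k$. This gives the isomorphism for $X=\Delta^n$, and hence for all $X$, since both sides preserve colimits.

It follows that $\bC(X)_k$ is obtained by inverting all edges of $Q^{\fC}_k(X)$, and that $\hC(X)_k$ is obtained by inverting those in the image of $Q^{\fC}_k(X^1)$. The edge set of $Q_0^{\fC}(X)$ is $X_1$, because this holds naturally for $X=\Delta^n$. So for $k=0$ all edges are inverted.
\end{proof}

\subsection{The transformation $Sz$}

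\begin{Prop}\label{Sz}
The formula
\[
Sz(U)_i=\min\{u\in U:u\geq i\},\qquad \min U<i\leq\max U,
\]
defines a map of cosimplicial simplicial categories $\fC(\Delta^\bullet)\to G(\Delta^\bullet)$ that is the identity on objects. It therefore extends to a natural transformation $Sz:\fC\Rightarrow G$.
\end{Prop}

\begin{proof}
Shrinking $U$ can only increase the minimum, so $Sz$ preserves the order. Given $U:p\to q$ and $V:q\to r$, the entry $Sz(U\cup V)_i$ equals $Sz(U)_i$ for $i\leq q$ and $Sz(V)_i$ for $i>q$. So $Sz$ preserves composition. Finally, for $\theta$, $l$, and $i$ as in \eqref{cosimplicial}, we have $\theta(u)\geq l$ exactly when $u\geq i$. Hence $Sz(\theta(U))_l=\theta(Sz(U)_i)=(\theta_*Sz(U))_l$.
\end{proof}

\begin{Rem}
The mapping spaces of $G(\Delta^n)$ are nerves of posets, so a map $\fC(\Delta^n)\to G(\Delta^n)$ is determined by its values on the generating $0$-morphisms $\{p,q\}$. The map of \cite{Hin} and \cite{MRZ} sends $\{p,q\}$ to the tuple with entries $d_1^{n-q}d_0^{q-i}g_i=q$, so it is the map above. The same formula, in shifted coordinates, appears in \cite[Proposition 3.3]{Ara}.
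\end{Rem}

\section{Recognizing models for the path category}\label{sec:models}

We now prove Theorem \ref{criterion} by making two comparisons, and then deduce Theorem \ref{main}.

\subsection{Comparing the classifying space with the simplicial set}
For a cosimplicial simplicial set $K^\bullet$, write $X\otimes K^\bullet=\colim_{\Delta^n\to X}K^n$. Any functor $\Phi:\sSet\to\sSet$ has a canonical map $X\otimes\Phi(\Delta^\bullet)\to\Phi(X)$, which is an isomorphism if $\Phi$ preserves colimits.

\begin{Prop}\label{BF}
Let $\bF$ be as in Theorem \ref{criterion}, and put $T_{\bF}(X)=X\otimes(\Delta^\bullet\times B\bF(\Delta^\bullet))$. Then the two projections and the canonical map in
\[
X\longleftarrow T_{\bF}(X)\longrightarrow X\otimes B\bF(\Delta^\bullet)\longrightarrow B\bF(X)
\]
are weak homotopy equivalences.
\end{Prop}

\begin{proof}
Each of $\Delta^n$, $B\bF(\Delta^n)$, and $N(\bF(\Delta^n)_k)$ has vertex set $[n]$, naturally in $[n]$. So Proposition \ref{cosimp} applies to maps into any of these cosimplicial objects. By condition (2), it shows that the two projections are weak homotopy equivalences.

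Fix $k$ and consider
\[
jQ_k(X)\cong X\otimes jQ_k(\Delta^\bullet)\longrightarrow X\otimes N(\bF(\Delta^\bullet)_k)\xrightarrow{\ \alpha_k\ }N(\bF(X)_k),
\]
where $\alpha_k$ is the canonical map. The composite is a weak homotopy equivalence by Proposition \ref{tree}. So is the first arrow, by Propositions \ref{tree} and \ref{cosimp}. Hence so is $\alpha_k$. The maps $\alpha_k$ form a map of bisimplicial sets. Since $\diag$ preserves colimits, its diagonal is $X\otimes B\bF(\Delta^\bullet)\to B\bF(X)$, and Theorem \ref{diag} completes the proof.
\end{proof}

\begin{Rem}
The bases need not be compatible with the face maps in $k$, and in our examples they are not. They serve only to test the maps $\alpha_k$, which are defined without them.
\end{Rem}

\subsection{Comparing a simplicial category with paths in its classifying space}
The following is a many-object form of the classical comparison between a grouplike monoid and the loops on its classifying space, by way of paths in the universal bundle.

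\begin{Cons}
Let $A$ be a simplicial category. For an object $y$, let $E_y$ be the diagonal of $[k]\mapsto N(A_k\downarrow y)$. It has a projection $\rho:E_y\to BA$ and a vertex $1_y$ over $y$, given by the identity of $y$. Postcomposition defines an associative and unital action $A(x,y)\times E_x\to E_y$ over $BA$. In particular, a $k$-morphism $a:x\to y$ gives a map $\Delta^k\times E_x\to E_y$, and hence a continuous family of maps $a_t:|E_x|\to|E_y|$ over $|BA|$, indexed by $t\in|\Delta^k|$.

Define a simplicial category $M(A)$ with the same objects as $A$. A $k$-morphism $x\to y$ is a pair $(a,\gamma)$, where $a\in A(x,y)_k$ and $\gamma=(\gamma_t)_{t\in|\Delta^k|}$ is a continuous family of Moore paths in $|E_y|$ from $a_t(1_x)$ to $1_y$. Composition is
\[
(b,\delta)\circ(a,\gamma)=\big(ba,\ (b_t\gamma_t*\delta_t)_t\big),
\]
where $*$ means ``followed by''. It is associative because $(ba)_t=b_ta_t$, and the identities are given by paths of length zero. Since $|\rho|\,b_t=|\rho|$, the assignments $(a,\gamma)\mapsto a$ and $(a,\gamma)\mapsto|\rho|\gamma$ are maps of simplicial categories
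\begin{equation}\label{span}
A\longleftarrow M(A)\longrightarrow\bP(BA).
\end{equation}
The whole construction is functorial in $A$.
\end{Cons}

\begin{Prop}\label{moore}
If $A_0$ is a groupoid, then both maps in \eqref{span} are weak equivalences.
\end{Prop}

\begin{proof}
Each category $A_k\downarrow y$ has a terminal object, so $E_y$ is contractible by Theorem \ref{diag}.

In nerve degree $m$, the bisimplicial set defining $E_y$ is obtained from \eqref{column} by multiplying each summand by $A(x_m,y)$, and $\rho$ comes from projecting away this factor. The fibers of such a projection are its homotopy fibers. An operator $[l]\to[m]$ acts on the fiber over a vertex of \eqref{column} by precomposition with a morphism of $A_0$, hence by an isomorphism. By Theorem \ref{segal}, for each object $x$ the square
\[
\begin{tikzcd}[column sep=huge]
A(x,y)\arrow[r,"a\mapsto a\cdot 1_x"]\arrow[d]&E_y\arrow[d,"\rho"]\\
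\Delta^0\arrow[r,"x"]&BA
\end{tikzcd}
\]
is homotopy cartesian.

The homotopy fiber of a map $Y\to Z$ over a vertex $z$ may be computed as $Y\times_{\Sing|Z|}\Sing P$, where $P\to|Z|$ is the fibration of Moore paths ending at $z$. With this model, the homotopy fiber of the top arrow over $1_y$ is $M(A)(x,y)$, and that of the bottom arrow over $y$ is $\bP(BA)(x,y)$. So $M(A)(x,y)\to\bP(BA)(x,y)$ is a weak homotopy equivalence. So is $M(A)(x,y)\to A(x,y)$, because $E_y$ is contractible.

Finally, the left map in \eqref{span} is bijective on objects. The right map is essentially surjective on homotopy categories, because every point of $|BA|$ is joined by a path to a vertex.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}
Recall that $\bP$ takes weak homotopy equivalences to weak equivalences. By Propositions \ref{moore} and \ref{BF}, all maps in
\[
\bF(X)\longleftarrow M(\bF(X))\longrightarrow\bP(B\bF(X))\longleftarrow\bP(T_{\bF}(X))\longrightarrow\bP(X)
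\]
are therefore weak equivalences. This zigzag is natural in $X$. Its definition does not involve the bases, so it is also natural in $\bF$. A natural transformation $\bF\Rightarrow\bF'$ thus induces a map of zigzags that is the identity on $\bP(X)$. Applying the two-out-of-three property from right to left shows that $\bF(X)\to\bF'(X)$ is a weak equivalence. \qed

\subsection{Proof of Theorem \ref{main}}
The transformation $Sz$ is given by Proposition \ref{Sz}. Let $\bF$ be one of $\hC$, $\bC$, and $\bG$. Conditions (1) and (3) of Theorem \ref{criterion} hold by Propositions \ref{Gbasis} and \ref{Cbasis}.

For condition (2), let $A=\fC(\Delta^n)$ in the first two cases and $A=G(\Delta^n)$ in the third. For $p\leq q$ the mapping space $A(p,q)$ is a product of simplices, hence contractible. By \eqref{column} and Theorem \ref{diag}, the map $A\to\tau[n]$ induces a weak homotopy equivalence $BA\to\Delta^n$. Each $A_k$ is free on a quiver, and $\bF(\Delta^n)_k$ is obtained by inverting edges of that quiver. The two categories thus share a basis, and $N(A_k)\to N(\bF(\Delta^n)_k)$ is a weak homotopy equivalence by Proposition \ref{tree}. By Theorem \ref{diag}, $B\bF(\Delta^n)\simeq BA$ is contractible.

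Theorem \ref{criterion} now shows that the three functors are naturally weakly equivalent to $\bP$, and that $\mu_X$ and $\cL Sz_X$ are weak equivalences.

It remains to restrict to quivers. The functors $\fC j$, $Gj$, and $\tau F$ preserve colimits. They agree naturally on the two representable quivers, where their values are $\tau[0]$ and $\tau[1]$, so they are isomorphic. Applying $\cL$ gives $\bC j\cong\bG j\cong\tau LF$. Since $j(Q)$ is its own $1$-skeleton, we also have $\hC j\cong\bC j$. \qed

\appendix
\section{Facts about simplicial sets}

The three results below are standard, and none of them involves simplicial categories.

\subsection{Bisimplicial sets}
A bisimplicial set may be viewed as a simplicial object in $\sSet$ in two ways. The diagonal is the same for both.

\begin{Thm}[{\cite[Section IV.1]{GJ}}]\label{diag}
If a map $Z_\bullet\to Y_\bullet$ of simplicial objects in $\sSet$ is a weak homotopy equivalence in each degree, then so is $\diag Z_\bullet\to\diag Y_\bullet$.
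\end{Thm}

\begin{Thm}[{\cite[Proposition 1.6]{Seg}; see also \cite[Section 2]{ERW}}]\label{segal}
Let $Z_\bullet\to Y_\bullet$ be a map of simplicial objects in $\sSet$. If the left square below is homotopy cartesian for every $[l]\to[m]$, then so is the right square.
\[
\begin{tikzcd}
Z_m\arrow[r]\arrow[d]&Z_l\arrow[d]&&Z_0\arrow[r]\arrow[d]&\diag Z_\bullet\arrow[d]\\
Y_m\arrow[r]&Y_l&&Y_0\arrow[r]&\diag Y_\bullet
\end{tikzcd}
\]
\end{Thm}

The references state this for simplicial spaces. It applies here because the realization of $[m]\mapsto|Y_m|$, thick or thin, is naturally equivalent to $|\diag Y_\bullet|$.

\subsection{Cosimplicial simplicial sets}

\begin{Prop}\label{cosimp}
Let $J^\bullet\to K^\bullet$ be a map of cosimplicial simplicial sets such that each $J^n\to K^n$ is a weak homotopy equivalence. Suppose that $d^0v\neq d^1v$ for every vertex $v$ of $K^0$. Then $X\otimes J^\bullet\to X\otimes K^\bullet$ is a weak homotopy equivalence for every simplicial set $X$.
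\end{Prop}

\begin{proof}
The equalizer of $d^0,d^1:K^0\to K^1$ has no vertices, so it is empty, and the same follows for $J^\bullet$. For any cosimplicial simplicial set in which this equalizer is empty, the latching maps $\partial\Delta^n\otimes K^\bullet\to K^n$ are injective \cite[X.4.2]{BK}, \cite[Corollary 15.9.10]{Hir}. An $n$-dimensional $X$ is obtained from its $(n-1)$-skeleton as a pushout along $\coprod\partial\Delta^n\to\coprod\Delta^n$. So the result follows for finite-dimensional $X$ by induction and the gluing lemma for simplicial sets. The general case follows because weak homotopy equivalences are closed under filtered colimits.
\end{proof}

\end{document}
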